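\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\I{\mathbf{1}}
\def\TV{\mathrm{TV}}
\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf Short Proofs of the Strong Feller Property}
\smallskip
\centerline{\Large\bf and Irreducibility of Nonlinear Branching Processes}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of the two main theorems of Li, Zheng and Zhou on continuous-state nonlinear branching processes. For the strong Feller property, we run two solutions with the same Poisson noise and stop when they meet or when they first share a jump whose size has a density. For irreducibility, we apply It\^o's formula to one bump function moving along a straight line. No refined basic coupling, time change or auxiliary equation is needed. The first argument also weakens the stable-like lower bound on the jump measure: it is enough that its absolutely continuous part has infinite mass. As applications, we recover their results on quasi-stationarity and uniform exponential ergodicity.

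\smallskip
\noindent\textbf{Keywords:} Nonlinear branching processes, strong Feller property, irreducibility, barrier function, quasi-stationary distribution, exponential ergodicity.
\end{abstract}

\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60H10, 60J76

\section{Introduction}

In a continuous-state branching process the rates of reproduction are proportional to the size of the population. Allowing general functions of the size leads to the \textit{continuous-state nonlinear branching processes} of Li, Yang and Zhou \cite{LYZ}. These are the nonnegative solutions of
\begin{equation}\label{sde}
\begin{aligned}
X_t=X_0&+\int_0^tR_0(X_s)\,\d s+\int_0^t\sqrt{R_1(X_s)}\,\d B_s\\
&+\int_0^t\int_0^\infty\int_0^{R_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u).
\end{aligned}
\end{equation}
Here $B$ is a Brownian motion and $N$ is an independent Poisson random measure on $(0,\infty)^3$, both relative to a filtration $(\mathcal F_t)$ with the usual conditions. The intensity of $N$ is $\d s\,\pi(\d z)\,\d u$, where $\int_0^\infty(z\wedge z^2)\,\pi(\d z)<\infty$, and $\tilde N$ is $N$ minus its intensity.

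The long-time analysis of $X$ rests on the strong Feller property and irreducibility. Neither is immediate: the diffusion term may be absent, all jumps go upward, and the jump rate depends on the state. For branching processes with competition both properties were obtained in \cite{LWZ}. For the general equation \eqref{sde} they are the main results, Theorems 2.1 and 2.2, of Li, Zheng and Zhou \cite{LZZ}. We know of no other proof in this generality.

The proof of the strong Feller property in \cite{LZZ} uses the refined basic coupling of Luo and Wang \cite{LuoW}. The coupled process is taken from Li and Wang \cite{LW}, who build it by successive modifications of a solution. Its generator is then estimated on a singular test function, with the help of a lower bound on the overlap of $\pi$ with its translates. Irreducibility is reduced in \cite{LZZ} to upward and downward reachability, each of which splits into two cases. The four cases call for a scale function, a state-dependent time change, several auxiliary equations and a comparison theorem. We replace these proofs by two direct arguments.

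First, for the strong Feller property, we use the solutions of \eqref{sde} driven by $(B,N)$ and by $(-B,N)$. These exist by assumption, so nothing has to be constructed. If there is diffusion, two nearby solutions meet quickly. Otherwise we do not try to make them meet. They stay close until they share a jump whose size has a density, and the continuity of translations in $L^1$ finishes the proof.

Second, for irreducibility, we take $H(u)=(\eps^2-u^2)_+^3$ and show that
\[
\e^{Ks}H(X_s-x-vs),
\]
stopped when it vanishes, is a submartingale for large $K$. Hence $X$ follows the line $x+vs$ up to time $t$ with probability at least $\e^{-Kt}$, whatever the sign of $v$.

The ingredients have earlier sources. Reflection of the Brownian motion goes back to Lindvall and Rogers \cite{LR}, and its combination with synchronous jumps for \eqref{sde} is noted at the end of \cite[Section 2]{LW}. The comparison of the coupling time with a local exit time follows \cite{LZZ}. Smoothing by an absolutely continuous jump is classical for L\'evy processes, and was used for Ornstein--Uhlenbeck processes by Priola and Zabczyk \cite{PZ} and Wang \cite{Wang}. A damped bump in a slanted cylinder is a standard barrier for the parabolic strong maximum principle of Nirenberg \cite{Nir}; see \cite{IKO}. For the link with supports of diffusions see \cite{SV}, and for nonlocal barrier arguments see \cite{Cio,SS}. That the compensator of the small jumps supplies the downward motion is also the idea of \cite{LZZ}. Our contribution is the estimate \eqref{key}, which makes exact coupling of the jumps unnecessary, and Lemma~\ref{barrier}, which shows that the classical barrier works for every one-sided jump measure of infinite variation.

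\textbf{Organization of the paper.} The hypotheses and results are stated in Section~2. Sections~3 and~4 contain the complete proofs of the two main theorems and can be read independently. Section~5 deduces the two long-time results of \cite{LZZ}. No result of \cite{LZZ} or \cite{LW} is used in any proof.

\section{Assumptions and Main Results}

\subsection{Standing Assumptions}

We keep the setting of \cite{LZZ}.
\begin{itemize}
\item The functions $R_0,R_1,R_2$ are continuous on $[0,\infty)$ and Lipschitz on compact subintervals of $(0,\infty)$.
\item $R_0(0)\ge0$, $R_1\ge0$ and $R_1(0)=R_2(0)=0$.
\item $R_2$ is non-decreasing, and $R_2>0$ on $(0,\infty)$.
\item From each initial value in $[0,\infty)$, equation \eqref{sde} has a nonnegative strong solution, which is pathwise unique and does not explode.
\end{itemize}
As usual, well-posedness makes every solution a strong Markov process relative to $(\mathcal F_t)$. We write $(P_t)_{t\ge0}$ for the transition semigroup and $\PP_x$ for the law started from $x$. We set $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$, and $\int_a^b$ means $\int_{(a,b]}$.

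By the \textit{drift} of a process we mean the integrand of the $\d s$-term in It\^o's formula, all Poisson integrals being compensated. Thus $f(X_s)$ has drift $Lf(X_s)$, where
\[
Lf=R_0f'+\tfrac12R_1f''+R_2\,\mathcal Jf,\qquad
\mathcal Jf(x)=\int_0^\infty[f(x+z)-f(x)-zf'(x)]\,\pi(\d z).
\]
By localization and Fatou's lemma, a process that is bounded below and has non-positive drift is a supermartingale.

\subsection{Main results}

The following conditions on the noise are those of \cite{LZZ}.
\begin{description}
\item[(C1)] $R_1(x)>0$ for all $x>0$.
\item[(C2)] $\pi(\d z)\ge\gamma z^{-1-\alpha}\I_{\{0<z\le1\}}\,\d z$ for some $\gamma>0$ and $\alpha\in(0,2)$.
\item[(C3)] $\int_0^1z\,\pi(\d z)=\infty$.
\end{description}
Of (C2) we need only the following consequence.
\begin{description}
\item[(C2$'$)] The absolutely continuous part of $\pi$ has infinite mass.
\end{description}

\begin{theorem}[Strong Feller property]\label{SF}
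Assume \textup{(C1)} or \textup{(C2$'$)}. For all $t>0$ and $x_0>0$,
\[
\lim_{x\to x_0}\|P_t(x,\cdot)-P_t(x_0,\cdot)\|_{\TV}=0.
\]
In particular, $P_tf$ is continuous on $(0,\infty)$ whenever $f$ is a bounded Borel function on $[0,\infty)$.
\end{theorem}

\begin{theorem}[Irreducibility]\label{IR}
Assume \textup{(C1)} or \textup{(C3)}, and let $O\subset(0,\infty)$ be open and nonempty. Then $P_t(x,O)>0$ for all $t>0$ and $x>0$. Moreover, $P_t(x,O)$ is bounded away from zero when $(t,x)$ ranges over a compact subset of $(0,\infty)^2$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.1 and 2.2]{LZZ}. Condition (C2$'$) is strictly weaker than (C2), as the measure $z^{-1}\I_{\{0<z\le1\}}\,\d z$ shows. Adding $\sum_{j\ge1}2^j\delta_{2^{-j}}$ to it gives a measure that satisfies (C2$'$) and (C3) but not (C2).
\end{remark}

\subsection{Applications: quasi-stationarity and ergodicity}

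The long-time results require two more conditions from \cite{LZZ}, one at each end of the state space.
\begin{description}
\item[(C4)] There are $r,\lambda_1>0$ and $\lambda_2\ge0$ with $R_0(x)\le-\lambda_1x^{r+1}+\lambda_2$ for all $x>0$.
\item[(C5)] $R_0(0)=0$, and there are $k>0$ and $\delta,\theta\in(0,1)$ such that $R_0(x)\le kx^\theta$ on $(0,\delta)$ and either

(i) $R_1(x)\ge\frac{2k}{\theta}x^{\theta+1}$ on $(0,\delta)$, or

(ii) (C2) holds and $R_2(x)\ge\frac{12(2-\alpha)}{\gamma}kx^{\theta+\alpha-1}$ on $(0,\delta)$.
\end{description}
Let $\tau_0=\inf\{t\ge0:X_t=0\}$. A \textit{quasi-stationary distribution} is a probability measure $\mu$ on $(0,\infty)$ with $\PP_\mu(X_t\in\cdot\mid\tau_0>t)=\mu$ for all $t\ge0$.

\begin{theorem}[Quasi-stationary distribution]\label{QSD}
Assume \textup{(C4)}, \textup{(C5)}, and either \textup{(C1)} or both \textup{(C2$'$)} and \textup{(C3)}. There is exactly one quasi-stationary distribution $\mu$. For some $\lambda>0$ and every probability measure $\nu$ on $(0,\infty)$, there is $C(\nu)<\infty$ with
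\[
\|\PP_\nu(X_t\in\cdot\mid\tau_0>t)-\mu\|_{\TV}\le C(\nu)\e^{-\lambda t},\qquad t\ge0.
\]
\end{theorem}

\begin{theorem}[Uniform exponential ergodicity]\label{ERG}
Assume $R_0(0)>0$, \textup{(C4)}, and either \textup{(C1)} or both \textup{(C2$'$)} and \textup{(C3)}. There is exactly one invariant probability measure $\mu^*$. For some $C,\lambda>0$ and every probability measure $\nu$ on $[0,\infty)$,
\[
\|\nu P_t-\mu^*\|_{\TV}\le C\e^{-\lambda t},\qquad t\ge0.
\]
\end{theorem}

\section{Strong Feller property}

\subsection{Localized coupling}

Fix $t>0$ and $x_0>0$, put $I=(x_0/2,2x_0)$, and take $y<x$ in $I_0=[3x_0/4,5x_0/4]$. Let $X$ be the solution from $x$ driven by $(B,N)$, and $Y$ the solution from $y$ driven by $(-B,N)$. Set
\[
D=X-Y,\qquad T=\inf\{s:D_s\le0\},\qquad S=\inf\{s:X_s\notin I\text{ or }Y_s\notin I\}.
\]
For $s\le T$ we have $R_2(Y_{s-})\le R_2(X_{s-})$, so each jump of $Y$ is also a jump of $X$, of the same size. Thus $D$ has no negative jumps on $[0,T]$, and $X_T=Y_T$ if $T<\infty$.

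\begin{lemma}\label{local}
Let $\phi(w)=1-\e^{-w}$. There is a constant $C$, independent of $x$ and $y$, such that for all $h>0$ and all stopping times $\tau\le T\wedge S\wedge t$,
\[
\PP(S\le h)\le Ch,\qquad
\EE\,\phi(D_\tau)+\EE\int_0^\tau R_1(X_s)\,\d s\le C(x-y).
\]
\end{lemma}

\begin{proof}
Choose a $C^2$ function $\chi\ge0$ that equals $0$ on $I_0$ and $1$ outside $I$. By It\^o's formula,
\[
\PP(S\le h)\le\EE[\chi(X_{S\wedge h})+\chi(Y_{S\wedge h})]\le2h\sup_I|L\chi|.
\]
Before $T\wedge S$, the drift of $\phi(D_s)$ is
\begin{multline*}
[R_0(X_s)-R_0(Y_s)]\,\e^{-D_s}-\tfrac12\Big(\sqrt{R_1(X_s)}+\sqrt{R_1(Y_s)}\Big)^2\e^{-D_s}\\
+[R_2(X_s)-R_2(Y_s)]\,\mathcal J\phi(D_s).
\end{multline*}
The last term is non-positive because $\phi$ is concave. Since $w\e^{-w}\le\phi(w)$, the first is at most $K\phi(D_s)$, where $K$ is a Lipschitz constant of $R_0$ on $I$. It\^o's formula for $\e^{-Ks}\phi(D_s)$ therefore gives
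\[
\EE\big[\e^{-K\tau}\phi(D_\tau)\big]+\tfrac12\,\EE\int_0^\tau\e^{-Ks-D_s}R_1(X_s)\,\d s\le\phi(x-y)\le x-y.
\]
As $\tau\le t$ and $D_s\le2x_0$ for $s<\tau$, the second estimate follows.
\end{proof}

\subsection{Smoothing by one jump}

\begin{proof}[Proof of Theorem \ref{SF}]
\textbf{Step 1.} Fix $h\in(0,t)$ and a Borel set $A\subset(0,\infty)$, possibly empty, such that $\I_A(z)\pi(\d z)=g(z)\,\d z$ with $g\in L^1(\mathbb R)$. Put
\[
c=R_2(x_0/2)>0,\qquad \omega(w)=\int_{\mathbb R}|g(z-w)-g(z)|\,\d z.
\]
The function $\omega$ is bounded, and $\omega(w)\to0$ as $w\to0$. Let $\sigma$ be the time of the first atom of $N$ with $(z,u)\in A\times(0,c]$. It is exponential with rate $c\pi(A)$, and infinite if $\pi(A)=0$. Set $\tau=T\wedge S\wedge\sigma\wedge h$.

Let $f$ be a Borel function with $0\le f\le1$, and write $f_s=P_{t-s}f$. By the strong Markov property of $X$ and of $Y$,
\[
P_tf(x)-P_tf(y)=\EE W,\qquad W:=f_\tau(X_\tau)-f_\tau(Y_\tau).
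\]
We have $|W|\le1$, and $W=0$ if $\tau=T$. Hence
\[
\big|\EE[W;\tau<\sigma]\big|\le\PP(S\le h)+\PP(\tau=h).
\]
The set $(0,\tau]\times A\times(0,c]$ contains one atom of $N$ if $\tau=\sigma$, and none otherwise. In the first case $X_{\sigma-},Y_{\sigma-}\ge x_0/2$, so both processes jump at this atom. By the compensation formula,
\begin{align*}
\EE[W;\tau=\sigma]
&=\EE\int_0^\tau\!\int_A\int_0^c[f_s(X_{s-}+z)-f_s(Y_{s-}+z)]\,N(\d s,\d z,\d u)\\
&=c\,\EE\int_0^\tau\d s\int_0^\infty f_s(z)\,[g(z-X_s)-g(z-Y_s)]\,\d z.
\end{align*}
The inner integral is at most $\omega(D_s)$ in absolute value. Taking the supremum over $f$, we obtain
\begin{equation}\label{key}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}\le Ch+\PP(\tau=h)+c\int_0^h\EE\,\omega(D_{s\wedge\tau})\,\d s.
\end{equation}

\textbf{Step 2.} Keep $h$ and $A$ fixed and let $x,y\to x_0$. By Lemma~\ref{local}, $D_{s\wedge\tau}\to0$ in probability for each $s$. So the last term of \eqref{key} tends to $0$ by bounded convergence. It remains to bound $\PP(\tau=h)$.

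Under (C1), take $A=\emptyset$. Lemma~\ref{local} gives
\[
\PP(\tau=h)\le\frac{\EE\tau}{h}\le\frac{C(x-y)}{h\inf_IR_1}\longrightarrow0.
\]
Under (C2$'$), take $A=(1/n,\infty)\setminus Z$, where $Z$ is a Lebesgue-null Borel set carrying the singular part of $\pi$. Then
\[
\PP(\tau=h)\le\PP(\sigma\ge h)=\e^{-c\pi(A)h},
\]
and $\pi(A)$ is finite but tends to infinity with $n$.

In both cases the upper limit of the left side of \eqref{key} is at most $Ch$. Now let $h\downarrow0$.
\end{proof}

\section{Irreducibility}

\subsection{A barrier function}

Fix $\eps>0$ and let $H(u)=(\eps^2-u^2)_+^3$. This is a $C^2$ function on $\mathbb R$, and for $|u|<\eps$,
\[
H'(u)=-6u(\eps^2-u^2)^2,\qquad H''(u)=6(5u^2-\eps^2)(\eps^2-u^2).
\]
In particular, $H''(u)\ge0$ for $|u|\ge\eps/2$, and $H''(u)/|H'(u)|\to\infty$ as $|u|\uparrow\eps$.

\begin{lemma}\label{barrier}
Assume \textup{(C1)} or \textup{(C3)}. Let $J\subset(0,\infty)$ be compact and let $\ell\ge0$. There is $K\ge0$ such that, for all $|u|<\eps$, $|v|\le\ell$ and $w\in J$,
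\[
G(u,v,w):=[R_0(w)-v]H'(u)+\tfrac12R_1(w)H''(u)+R_2(w)\,\mathcal JH(u)\ge-KH(u).
\]
\end{lemma}

\begin{proof}
The function $G$ is bounded, and $H$ is bounded away from zero on compact subsets of $(-\eps,\eps)$. So it suffices to prove the inequality for $|u|$ close to $\eps$, uniformly in $v$ and $w$.

Let $3\eps/4\le|u|<\eps$ and $0<\delta\le\eps/4$. Since $H$ is convex on $[u,u+\delta]$, the part $z\le\delta$ of the integral $\mathcal JH(u)$ is nonnegative. Dropping it, we get
\begin{multline}\label{edge}
G(u,v,w)+R_2(w)\,\pi((\delta,\infty))\,H(u)\\
\ge\beta H'(u)+\tfrac12R_1(w)H''(u)+R_2(w)\int_\delta^\infty H(u+z)\,\pi(\d z),
\end{multline}
where $\beta=R_0(w)-v-R_2(w)\int_\delta^\infty z\,\pi(\d z)$. For fixed $\delta$, both $\beta$ and the coefficient of $H(u)$ on the left are bounded. It is therefore enough to find one $\delta$ for which the right side of \eqref{edge} is nonnegative when $|u|$ is close to $\eps$. Its second and third terms are always nonnegative.

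Under (C1), take $\delta=\eps/4$. The second term dominates the first as $|u|\uparrow\eps$, because $\inf_JR_1>0$ and $H''/|H'|\to\infty$.

Under (C3), recall that $\inf_JR_2>0$, and take $\delta$ so small that $\beta\le0$ for all $v,w$ and $\pi((\delta,\eps))>0$. For $u>0$ we have $H'(u)\le0$, so the first term is nonnegative too. As $u\downarrow-\eps$, the first term tends to $0$ uniformly, whereas
\[
\int_\delta^\infty H(u+z)\,\pi(\d z)\longrightarrow\int_\delta^\infty H(z-\eps)\,\pi(\d z)>0.
\]
Hence the third term dominates the first near $-\eps$.
\end{proof}

\subsection{Following a straight line}

\begin{proof}[Proof of Theorem \ref{IR}]
Fix $y\in O$, $t_0>0$ and $0<a\le y\le b$. Choose $\eps\in(0,a)$ with $(y-\eps,y+\eps)\subset O$. Let $K$ be given by Lemma~\ref{barrier} for $J=[a-\eps,b+\eps]$ and $\ell=(b-a)/t_0$. For $x\in[a,b]$ and $t\ge t_0$, set
\[
v=\frac{y-x}{t},\qquad U_s=X_s-x-vs,\qquad\tau=\inf\{s:|U_s|\ge\eps\}.
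\]
For $s<t\wedge\tau$ we have $X_s\in J$, and the drift of $\e^{Ks}H(U_s)$ is
\[
\e^{Ks}\,[KH(U_s)+G(U_s,v,X_s)]\ge0.
\]
Stopped at $t\wedge\tau$, this process is a bounded submartingale. It vanishes at time $\tau$, so
\[
H(0)\le\EE_x\big[\e^{K(t\wedge\tau)}H(U_{t\wedge\tau})\big]\le\e^{Kt}H(0)\,\PP_x(\tau>t).
\]
On $\{\tau>t\}$ we have $|X_t-y|<\eps$. Thus
\begin{equation}\label{lower}
P_t(x,O)\ge\e^{-Kt},\qquad x\in[a,b],\ t\ge t_0,
\end{equation}
which proves both assertions.
\end{proof}

\section{Applications}

In \cite{LZZ} the long-time results are derived from the criteria of \cite{GNW} and \cite{DMT}. Here we deduce them from Theorems~\ref{SF} and~\ref{IR} by the classical arguments of Perron--Frobenius and of Doeblin--Dobrushin. The functions $x^p$ and $V$ below are variants of the Lyapunov functions in \cite{LZZ}.

\subsection{Quasi-stationary distribution}

We use the Krein--Rutman theorem in the following form; see \cite[Theorem 19.2]{Dei}. If $Q$ is a compact positive operator on a Banach lattice with spectral radius $\rho>0$, then there are a nonzero vector $\psi\ge0$ and a nonzero positive functional $\mu$ with $Q\psi=\rho\psi$ and $\mu Q=\rho\mu$.

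\begin{proof}[Proof of Theorem \ref{QSD}]
By uniqueness, $0$ is absorbing. The killed semigroup $Q_t$ is thus the restriction of the kernel $P_t$ to $(0,\infty)$. By Theorem~\ref{SF} it acts on $C_b((0,\infty))$, which we equip with the supremum norm.

\textbf{Step 1.} We first estimate the survival probability near $0$. Let $\kappa=\min(1/\theta,3/2)$ and choose $p\in(0,1)$ with $\kappa(1-p)>1$. Then $p<1-\theta$. Put $F(x)=x^p$. For $x\in(0,\delta)$ we have $R_0(x)F'(x)\le kp\,x^{\theta+p-1}$, and the other two terms of $LF(x)$ are non-positive. One of these two is at most $-\kappa(1-p)kp\,x^{\theta+p-1}$. This is immediate in case (i) of (C5). In case (ii) it follows from
\[
\mathcal JF(x)\le\tfrac12F''(2x)\int_0^xz^2\,\pi(\d z)\le-\frac{p(1-p)\gamma}{8(2-\alpha)}\,x^{p-\alpha}.
\]
Hence $LF\le-c$ on $(0,\delta)$ for some $c>0$.

Let $0<\eps<x<\delta$ and let $\tau$ be the exit time from $(\eps,\delta)$. Then $F(X_{s\wedge\tau})+c(s\wedge\tau)$ is a nonnegative supermartingale. On $\{\inf_{s\le1}X_s>\eps\}$ its value at time $1$ is at least $c\wedge\delta^p$. Since $R_2(0)=0$, the equality $X_{s-}=0$ forces $X_s=0$, so $\inf_{s\le1}X_s>0$ on $\{\tau_0>1\}$. Letting $\eps\downarrow0$ gives
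\begin{equation}\label{zero}
Q_11(x)\le x^p/(c\wedge\delta^p),\qquad 0<x<\delta.
\end{equation}

\textbf{Step 2.} We show that $Q:=Q_2$ is compact. Put $q=1+1/r$ and $\xi_s=s^{1/r}X_s$. By (C4), for $s\le1$ the drift of $s^qX_s$ is at most $q\xi_s-\lambda_1\xi_s^{1+r}+\lambda_2$, which is bounded above by a constant. Thus
\begin{equation}\label{infinity}
\sup_{x>0}\EE_xX_1<\infty.
\end{equation}
Let $(f_n)$ be a bounded sequence. By Theorem~\ref{SF} and the Arzel\`a--Ascoli theorem, a subsequence of $(Q_1f_n)$ converges locally uniformly on $(0,\infty)$. By \eqref{zero} it converges uniformly on every interval $(0,b]$. By \eqref{infinity} its image under $Q_1$ converges uniformly on $(0,\infty)$.

\textbf{Step 3.} We prove a spectral gap. By \eqref{lower}, the spectral radius $\rho$ of $Q$ is positive. Take $\psi$ and $\mu$ from the Krein--Rutman theorem. If $f_n\downarrow0$ pointwise, then $Qf_n\to0$ pointwise, hence uniformly by compactness, and so $\mu(f_n)=\mu(Qf_n)/\rho\to0$. By the Daniell--Stone theorem, $\mu$ is a finite measure. By Theorem~\ref{IR} each measure $Q(x,\cdot)$ has full support. Therefore $\mu$ has full support and $\psi>0$. Normalize so that $\mu(1)=\mu(\psi)=1$.

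Let $f\ne0$ be a complex eigenfunction of $Q$ whose eigenvalue has modulus $\rho$. Then $\rho|f|=|Qf|\le Q|f|$. Both sides are continuous and have the same $\mu$-integral, so they are equal. As $Q(x,\cdot)$ has full support, $f$ is a constant multiple of $|f|$, whence $\mu(f)\ne0$. The restriction of the compact operator $Q$ to the invariant subspace $\ker\mu$ thus has spectral radius less than $\rho$. Applying this to $f-\mu(f)\psi$, we find $C,\lambda>0$ such that
\begin{equation}\label{gap}
\|\rho^{-n}Q^nf-\mu(f)\psi\|_\infty\le C\e^{-2\lambda n}\|f\|_\infty,\qquad f\in C_b((0,\infty)),\ n\ge0.
\end{equation}

\textbf{Step 4.} Integrate the function in \eqref{gap} against $\mu Q_s$ and let $n\to\infty$. This gives $\mu Q_s=c_s\mu$ with $c_s=\mu(Q_s\psi)>0$, so $\mu$ is quasi-stationary. Also $c_s=\PP_\mu(\tau_0>s)\ge\rho$ for $s\le2$. Write $t=2n+s$ with $0\le s<2$. Applying \eqref{gap} to $Q_sf$ yields
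\[
|\rho^{-n}\nu Q_tf-c_s\nu(\psi)\mu(f)|\le C\e^{-2\lambda n}\|f\|_\infty.
\]
Using this for $f$ and for $1$, we obtain
\[
\Big\|\frac{\nu Q_t}{\nu Q_t1}-\mu\Big\|_{\TV}\le\frac{2C\e^{-\lambda(t-2)}}{\rho\,\nu(\psi)}.
\]
Uniqueness follows by taking for $\nu$ any quasi-stationary distribution.
\end{proof}

\subsection{Uniform exponential ergodicity}

\begin{proof}[Proof of Theorem \ref{ERG}]
Choose $V\in C_b^2([0,\infty))$ with $V'(0)<0$ and $V(x)=-x^{-r}$ for $x\ge1$. The function $LV$ is continuous and $LV(0)=R_0(0)V'(0)<0$. For $x\ge1$, concavity and (C4) give $LV(x)\le r(-\lambda_1+\lambda_2x^{-r-1})$. Hence $LV\le-c<0$ outside some compact interval $J\subset(0,\infty)$. By It\^o's formula, the hitting time of $J$ has mean at most $2\|V\|_\infty/c$ from every starting point. So $J$ is hit by time $t_0=4\|V\|_\infty/c$ with probability at least $1/2$.

By Theorem~\ref{SF}, there is an open interval $O\subset(0,\infty)$ containing $1$ such that $\|P_1(x,\cdot)-P_1(y,\cdot)\|_{\TV}\le1/2$ for $x,y\in O$. By the strong Markov property and Theorem~\ref{IR},
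\[
P_{t_0+1}(x,O)\ge p:=\tfrac12\inf\{P_s(y,O):y\in J,\ 1\le s\le t_0+1\}>0,\qquad x\ge0.
\]
Two independent solutions therefore both lie in $O$ at time $t_0+1$ with probability at least $p^2$. It follows that
\[
\|P_{t_0+2}(x,\cdot)-P_{t_0+2}(y,\cdot)\|_{\TV}\le1-p^2/2,\qquad x,y\ge0.
\]
Thus $\nu\mapsto\nu P_{t_0+2}$ is a strict contraction in total variation on the probability measures on $[0,\infty)$. Let $\mu^*$ be its unique fixed point. Each $\mu^*P_s$ is also a fixed point, so $\mu^*$ is the unique invariant probability measure. Iterating the contraction gives the exponential bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cio} A. Ciomaga. On the strong maximum principle for second order nonlinear parabolic integro-differential equations. \emph{Adv. Differential Equations} 17 (2012); arXiv:1006.2607.

\bibitem{Dei} K. Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

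\bibitem{DMT} D. Down, S. P. Meyn and R. L. Tweedie. Exponential and uniform ergodicity of Markov processes. \emph{Ann. Probab.} 23 (1995), 1671--1691.

\bibitem{GNW} A. Guillin, B. Nectoux and L. Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{IKO} A. M. Il'in, A. S. Kalashnikov and O. A. Oleinik. Linear equations of the second order of parabolic type. \emph{Russian Math. Surveys} 17 (1962), no.~3.

\bibitem{LW} P.-S. Li and J. Wang. Exponential ergodicity for general continuous-state nonlinear branching processes. \emph{Electron. J. Probab.} 25 (2020); arXiv:1909.06277.

\bibitem{LWZ} P.-S. Li, J. Wang and X. Zhou. Quasi-stationary distribution for continuous-state branching processes with competition. arXiv:2308.12493.

\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou. A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} 29 (2019), 2523--2555.

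\bibitem{LZZ} P.-S. Li, X. Zheng and X. Zhou. A pathwise approach to the strong Feller property and irreducibility of nonlinear branching processes. arXiv:2606.24821 (2026).

\bibitem{LR} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} 14 (1986), 860--872.

\bibitem{LuoW} D. Luo and J. Wang. Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. \emph{Stochastic Process. Appl.} 129 (2019), 3129--3173.

\bibitem{Nir} L. Nirenberg. A strong maximum principle for parabolic equations. \emph{Comm. Pure Appl. Math.} 6 (1953), 167--177.

\bibitem{PZ} E. Priola and J. Zabczyk. Densities for Ornstein--Uhlenbeck processes with jumps. \emph{Bull. Lond. Math. Soc.} 41 (2009), 41--50.

\bibitem{SS} R. W. Schwab and L. Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} 9 (2016); arXiv:1412.3790.

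\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~III (1972), 333--359.

\bibitem{Wang} F.-Y. Wang. Coupling for Ornstein--Uhlenbeck processes with jumps. \emph{Bernoulli} 17 (2011), 1136--1158.

\end{thebibliography}

\end{document}
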